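\documentclass[a4paper,12pt]{article}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\title{A Short Proof of the Optimal Vertex Query Bound for Unique Sink Orientations on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a \emph{unique sink orientation} (USO) of a grid, every nonempty subgrid has exactly one sink. Sun, Zhang and Zhang proved that the global sink of an $m\times n$ grid USO can be found deterministically with $m+n-1$ vertex queries, which is optimal. Their proof combines the acyclicity of 2-dimensional grid USOs with an induction over subgrids. We give a different algorithm whose analysis needs neither. It uses only the definition of a USO and treats all $m$ and $n$ at once. For completeness we also prove the matching lower bound and the almost linear bound for edge queries.
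\end{abstract}

\section{Introduction}

The \emph{$(m,n)$-grid} is the graph whose vertices are the cells of an $m\times n$ table, two cells being adjacent when they share a row or a column. A nonempty set of rows and a nonempty set of columns span a \emph{subgrid}. Once the edges are oriented, a \emph{sink} of a subgrid is one of its vertices with no outgoing edge inside that subgrid. The orientation is a \emph{unique sink orientation} (USO) when every subgrid has exactly one sink.

We want to locate the \emph{global sink}, that is, the sink of the whole grid, when the orientation is hidden behind an oracle. A \emph{vertex query} names a vertex and obtains the directions of all its edges. An \emph{edge query} obtains the direction of a single edge. The cost of an algorithm is its number of queries. Throughout, $N=m+n$.

\subparagraph{Previous work.} Szab\'o and Welzl \cite{SW} studied sink-finding on cubes. G\"artner, Morris and R\"ust \cite{GMR} extended the problem to grids and proved that 2-dimensional grid USOs are acyclic. Barba et al.\ \cite{BMNT} gave deterministic algorithms using $O(N\log N)$ vertex queries and $O(N^{\log_4 7})$ edge queries. Sun, Zhang and Zhang \cite{SZZ} lowered the first bound to the optimal $m+n-1$ and deduced that $O(N\cdot 2^{2\sqrt{\log N}})$ edge queries suffice. The two groups later published a joint journal article \cite{journal}. We have not been able to consult it, and our comparisons are with \cite{SZZ}, the simplest proof known to us.

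The algorithm of \cite{SZZ} starts by querying an arbitrary diagonal of a square grid. Its key lemma says that the answers rule out an entire row and an entire column. To prove this, one uses the acyclicity theorem to find a lowest diagonal vertex, splits the grid according to the edges of that vertex, and applies induction to two smaller squares. The algorithm repairs its diagonal after each deletion, and a rectangular grid is first reduced to a square one.

\subparagraph{Our contributions.} We give a simpler proof of the bound $m+n-1$. The new idea is a rule for choosing queries: \emph{query a vertex such that every earlier query still in the grid has an outgoing edge to its row and an outgoing edge to its column}. The order in which the queries are made then does the work that acyclicity does in \cite{SZZ}. The acyclicity theorem, the induction over subgrids, the repair step and the reduction to square grids all disappear. The key lemma of \cite{SZZ} on arbitrary diagonals is not needed, and we do not reprove it.

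We retain from \cite{SZZ} the subgrid eliminated by a query, and the idea of keeping the queried vertices in distinct rows and columns. Our Lemma~\ref{nesting} also has a known relative, in which the same conclusion is drawn from the absence of a directed path. Milatz \cite[Section~2]{Milatz} states that result and attributes it to Tschirschnitz \cite[Lemma~4.8]{Tsch}. Together with acyclicity it implies Lemma~\ref{nesting}, but we prove the lemma directly. None of our proofs relies on an outside result.

\subparagraph{Paper organization.} Section~2 fixes notation and proves two known facts, which are needed only for optimality and for edge queries. Section~3 contains the whole proof of the main theorem. Section~4 derives the bound for edge queries, and Section~5 concludes.

\section{Preliminaries}

Write $[n]=\{1,\ldots,n\}$. The $(m,n)$-grid has vertex set $[m]\times[n]$, and $(i,j)$ lies in row $i$ and column $j$. Its subgrids are the nonempty sets $I\times J$. We write $u\to v$ for an edge directed from $u$ to $v$.

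Let $T_v(m,n)$ be the least worst-case number of vertex queries with which a deterministic algorithm finds the global sink. As in \cite{SW,BMNT,SZZ}, the algorithm is required to query the sink itself, so $T_v(1,1)=1$. Let $T_e(n)$ be the least worst-case number of edge queries with which a deterministic algorithm identifies the sink of an $(n,n)$-grid USO, so $T_e(1)=0$. Logarithms are binary.

A USO can be \emph{padded} with a new row: orient the row according to a fixed linear order, and direct all its other edges towards the old rows. A subgrid inside the new row has one sink, and any other subgrid has the same sinks as its old part. Hence the result is a USO with the same global sink. Columns are added in the same way. Padding gives the lower bound stated in \cite{BMNT}, by the adversary argument of \cite{SZZ}.

\begin{lemma}[\cite{BMNT,SZZ}]\label{lower}
  $T_v(m,n)\geq m+n-1$.
\end{lemma}

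\begin{proof}
  Let $m\geq2$, and suppose an optimal algorithm makes its first query in row $i$. Given a USO on the other $m-1$ rows, pad it with row $i$ and run the algorithm. Queries in row $i$, including the first, can be answered without the oracle. Thus $T_v(m-1,n)\leq T_v(m,n)-1$. The same holds for columns, and $T_v(1,1)=1$.
\end{proof}

\subparagraph{Induced grid USO.} The following construction is due to Barba et al.\ \cite{BMNT}. Partition the rows of a USO $G$ into $k$ nonempty classes, and likewise its columns. This cuts $G$ into $k^2$ subgrids, called \emph{blocks}, which we regard as the vertices of a $(k,k)$-grid $H$. For adjacent blocks $X$ and $Y$, put $X\to Y$ if the sink of $X$ has an outgoing edge into $Y$.

\begin{lemma}[\cite{BMNT}]\label{induced}
  This defines a USO of $H$, whose sink is the block containing the sink of $G$.
\end{lemma}

\begin{proof}
  Let $F$ be a subgrid of $H$. The union $F'$ of its blocks is a subgrid of $G$. A block $X\in F$ points to no block of $F$ if and only if the sink of $X$ is the sink of $F'$. Exactly one block has this property, namely the one containing the sink of $F'$. When $F$ consists of two adjacent blocks, this shows that their edge receives exactly one direction. For general $F$ it gives the remaining assertions.
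\end{proof}

\section{Vertex Query Model}

Fix a USO of the $(m,n)$-grid. A query of $v=(i,j)$ reveals the sets
\[
  I_v=\{i\}\cup\{i' : (i',j)\to v\},\qquad
  J_v=\{j\}\cup\{j' : (i,j')\to v\}.
\]
A subgrid containing $v$ has $v$ as its sink if and only if it is contained in $I_v\times J_v$. In particular, unless $v$ is the global sink, the global sink lies outside $I_v\times J_v$, since it would otherwise be a second sink of that subgrid.

Say that $v=(i,j)$ \emph{avoids} $u$ if $i\notin I_u$ and $j\notin J_u$. In that case $u$ and $v$ share neither a row nor a column.

\begin{lemma}\label{nesting}
  If $v$ avoids $u$, then $I_u\subseteq I_v$ or $J_u\subseteq J_v$.
\end{lemma}

\begin{proof}
  Let $v=(i,j)$, $I=I_u\cup\{i\}$ and $J=J_u\cup\{j\}$. The sink $x$ of $I\times J_u$ lies in row $i$: otherwise it would be the sink $u$ of $I_u\times J_u$, but $u$ has an outgoing edge to row $i$. Likewise, the sink $y$ of $I_u\times J$ lies in column $j$.

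  Within $I\times J$, the distinct vertices $x$ and $y$ can therefore point only to $v$. They are not both sinks of $I\times J$, so by symmetry we may assume $x\to v$. All other vertices of $\{i\}\times J_u$ point to $x$. Hence the sink of $\{i\}\times J$ must be $v$, which gives $J_u\subseteq J_v$.
\end{proof}

Algorithm~\ref{alg} keeps a set $S$ of candidates for the global sink. We call the smallest subgrid containing $S$ the \emph{current grid}.

\begin{algorithm}[ht]
  \caption{Avoiding Algorithm}
  \label{alg}
  \KwIn{A vertex oracle for a USO of the $(m,n)$-grid}
  \KwOut{The global sink $v$}
  $S\leftarrow[m]\times[n]$\;
  \Repeat{$v$ is the global sink}
  {
    let $R\times C$ be the smallest subgrid containing $S$\;
    query any $v\in R\times C$ that avoids all previously queried vertices in $R\times C$\;
    $S\leftarrow S\setminus(I_v\times J_v)$\;
  }
\end{algorithm}

The global sink stays in $S$ until it is queried, so $S$ is nonempty at the start of every round. Since the current grid only shrinks, the choice of queries guarantees that
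\begin{equation}\label{inv}
  \text{of two queried vertices in $R\times C$, the later avoids the earlier.}\tag{$*$}
\end{equation}

\begin{lemma}\label{progress}
  In every round, Algorithm~\ref{alg} has a vertex to query.
\end{lemma}

\begin{proof}
  Let $Q$ be the set of queried vertices in $R\times C$. We need a row of $R$ outside $\bigcup_{w\in Q}I_w$ and a column of $C$ outside $\bigcup_{w\in Q}J_w$. By symmetry it suffices to find the column.

  Suppose there is none. Choose an inclusion-minimal $U\subseteq Q$ with $C\subseteq\bigcup_{w\in U}J_w$, and let $u$ be the member of $U$ that was queried first. For every other $w\in U$, minimality gives $J_u\not\subseteq J_w$, so $I_u\subseteq I_w$ by \eqref{inv} and Lemma~\ref{nesting}. Therefore
  \[
    I_u\times C\subseteq\bigcup_{w\in U}(I_w\times J_w).
  \]
  The right side has been removed from $S$, so the row of $u$ contains no candidate. This row belongs to $R$, contradicting the minimality of $R\times C$.
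\end{proof}

\begin{theorem}[\cite{SZZ}]\label{main}
  For all $m,n\geq1$, the sink of an $(m,n)$-grid USO can be found deterministically with at most $m+n-1$ vertex queries, including the query of the sink itself.
\end{theorem}

\begin{proof}
  Run Algorithm~\ref{alg}, breaking ties lexicographically. No vertex avoids itself, so no query is repeated. By \eqref{inv}, each row and each column of the current grid contains at most one queried vertex. Thus, as the current grid shrinks, it loses at most one queried vertex per deleted row or column. Just after any query there are consequently at most $(m-|R|)+(n-|C|)$ queried vertices outside $R\times C$, and at most $|R|$ inside. The total is at most
  \[
    m+n-|C|\leq m+n-1.
  \]
  By Lemma~\ref{progress} the algorithm continues until it queries the global sink, so it does so within this number of queries.
\end{proof}

With Lemma~\ref{lower} we obtain $T_v(m,n)=m+n-1$.

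\section{Edge Query Model}

The bound for edge queries follows from Theorem~\ref{main} by the divide-and-conquer method of \cite{BMNT,SZZ}. The recurrence below is that of \cite{SZZ}. Only the block sizes differ, which slightly improves the estimate.

Let $k$ divide $n$, and cut an $(n,n)$-grid USO into $k^2$ square blocks of equal size. Run Algorithm~\ref{alg} on the induced USO $H$. To answer a vertex query in $H$, find the sink of the block recursively and then query the $2n-2$ edges at that sink. By Lemma~\ref{induced}, the sink of the last block queried is the global sink. Hence
\[
  T_e(n)\leq(2k-1)\bigl(T_e(n/k)+2n-2\bigr).
\]
For $f(\ell)=T_e(2^\ell)/2^\ell$, the choice $k=2^r$ gives
\[
  f(\ell)\leq 2f(\ell-r)+4\cdot2^r\qquad(0\leq r\leq\ell).
\]

We claim that $f(\ell)\leq4t\cdot2^t$ for all integers $t,\ell\geq0$ with $\ell\leq t(t+1)/2$. For $t=0$ this holds because $f(0)=0$. For $t\geq1$, take $r=\min\{t,\ell\}$. Then $\ell-r\leq t(t-1)/2$, and induction on $t$ yields
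\[
  f(\ell)\leq 2\cdot4(t-1)2^{t-1}+4\cdot2^t=4t\cdot2^t.
\]
Finally, pad a given $(m,n)$-grid USO to a square of side $2^\ell\leq2N$ and take $t=\lceil\sqrt{2\ell}\,\rceil\leq\sqrt{2\log N}+3$. This proves the following.

\begin{theorem}
  The sink of an $(m,n)$-grid USO can be found deterministically with $O\bigl(N\sqrt{\log N}\cdot2^{\sqrt{2\log N}}\bigr)$ edge queries. In particular, $O\bigl(N\cdot2^{2\sqrt{\log N}}\bigr)$ edge queries suffice, as shown in \cite{SZZ}.
\end{theorem}

\section{Conclusion}

The optimal vertex query bound follows from one local fact, Lemma~\ref{nesting}, once the queries are chosen so that this fact applies to every pair of them in the current grid. In exchange, Algorithm~\ref{alg} is adaptive from its second query on, whereas the initial diagonal of \cite{SZZ} can be fixed in advance. We do not know whether a similar choice of queries leads to a deterministic algorithm with $O(N)$ edge queries.

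\end{document}
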